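\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}

\title[Uniqueness of chiral skyrmions]{Uniqueness of axisymmetric chiral skyrmions at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polar angle of an axisymmetric chiral magnetic skyrmion solves
\[
\theta''+\frac{\theta'}{r}-\frac{\sin\theta\cos\theta}{r^2}
+\frac{2\kappa\sin^2\theta}{r}-h\sin\theta-K\sin\theta\cos\theta=0,
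\]
with $0<\theta<\pi$ in $(0,R)$, $\theta(0)=\pi$ and $\theta(R)=0$, where $R\le\infty$.
We prove uniqueness for every coupling $\kappa>0$, every field $h\ge0$ and every anisotropy $K>-h$.
Neither monotonicity nor minimality is assumed.
A solution exists except when $R=\infty$, $h=0$ and $\kappa\ge 2\sqrt K/\pi$.
It is decreasing, strictly stable under radial perturbations, and increasing in $\kappa$.
Uniqueness in the plane fails for small negative fields.

The proof adapts the comparison of inverse functions that Serrin--Tang and Pucci--Zhang--Zhong used for $m$-Laplacian ground states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given $0<R\le\infty$, we study the boundary value problem
\begin{equation}\label{P}
\begin{cases}
\displaystyle \theta''+\frac{\theta'}{r}-\frac{\sin\theta\cos\theta}{r^2}
+\frac{2\kappa\sin^2\theta}{r}=h\sin\theta+K\sin\theta\cos\theta&\text{in }(0,R),\\[6pt]
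0<\theta<\pi&\text{in }(0,R),\\[4pt]
\displaystyle\lim_{r\to0}\theta(r)=\pi,\qquad\lim_{r\to R}\theta(r)=0,
\end{cases}
\end{equation}
for $\theta\in C^2(0,R)$. It describes the critical points of the form
$\mathbf m=\sin\theta(r)\,\mathbf e_\varphi+\cos\theta(r)\,\mathbf e_3$ of the energy of a planar chiral magnet,
\[
\int_{|x|<R}\Big(\frac12|\nabla\mathbf m|^2+\kappa(\mathbf m-\mathbf e_3)\cdot(\nabla\times\mathbf m)
+h(1-m_3)+\frac K2(1-m_3^2)\Big)\dd x .
\]
Here $\kappa$ is the Dzyaloshinskii--Moriya coupling, $h$ the applied field and $K$ the anisotropy. Two cases occur:
\begin{itemize}
\item[(1)] \textbf{Isolated skyrmion.} $R=\infty$.
\item[(2)] \textbf{Confined skyrmion.} $R<\infty$. This is also the circular cell model of a skyrmion lattice.
\end{itemize}
We use the following hypotheses:
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$]
\item\label{H1} \emph{$\kappa>0$ and $h+K>0$;}
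\item\label{H2} \emph{$h\ge0$.}
\end{enumerate}
The conditions on $h$ and $K$ say exactly that the background state $\mathbf e_3$ is a nondegenerate global minimum of the potential. Both easy-axis ($K>0$) and easy-plane ($K<0$) magnets are allowed.

Problem \eqref{P} goes back to Bogdanov and Yablonskii \cite{BY} and to Bogdanov and Hubert \cite{BH}. Numerical studies, such as \cite{BH,Leonov}, work with a single profile for each choice of parameters. At zero field they find that the isolated profile expands without bound as $\kappa\uparrow2\sqrt K/\pi$. Our aim is to prove that the profile is indeed unique and that this threshold is exact.

\begin{remark}\label{rem:known}
Melcher \cite{Melcher} proved that energy minimizing skyrmions exist for $K=0$ and sufficiently large fields. Li and Melcher \cite{LM} analyzed the axisymmetric profile and proved its linear stability for $K=0$ and large $h/\kappa^2$. Gustafson and Wang \cite{GW} treated small $\kappa$, with field and anisotropy, by perturbation from harmonic maps. For $h=0$, Komineas, Melcher and Venakides \cite{KMV1,KMV2} derived the asymptotics of profiles of small and of large radius. On the borderline $h+K=0$ there are explicit solutions; see \cite{DM,IS}. To our knowledge, the uniqueness statements available under \ref{H1} are confined to the regime of weak coupling considered in \cite{LM,GW}.
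\end{remark}

\begin{remark}\label{rem:ST}
Our method comes from the uniqueness theory for $-\Delta_mu=f(u)$ of Serrin and Tang \cite{ST}, which Pucci, Zhang and Zhong \cite{PZZ} extended to dimensions $N\le m$. Following Peletier and Serrin \cite{PS}, these papers take $u$ as the independent variable and compare the inverses of two solutions. The comparison is carried by a Pohozaev function containing a free constant. That constant is fixed last, in terms of the solutions, so that the remaining terms have one sign. The theorems of \cite{ST,PZZ} do not apply to \eqref{P}, whose nonlinear terms carry three different powers of $r$. We keep their scheme, with a different Pohozaev function and with a free monotone function in place of the free constant.
\end{remark}

The main result is the following.

\begin{theorem}\label{th:main}
Assume \ref{H1} and \ref{H2}.
\begin{itemize}
\item[(i)] If $R<\infty$, then \eqref{P} has exactly one solution.
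\item[(ii)] Let $R=\infty$. If $h>0$, or if $h=0$ and $\kappa<2\sqrt K/\pi$, then \eqref{P} has exactly one solution. If $h=0$ and $\kappa\ge2\sqrt K/\pi$, it has none.
\end{itemize}
The solution satisfies $\theta'<-\sin\theta/r$ in $(0,R)$.
\end{theorem}

The same comparison gives stability and monotone dependence on the coupling.

\begin{theorem}\label{th:stab}
Assume \ref{H1} and \ref{H2}, and let $\theta$ solve \eqref{P}.
\begin{itemize}
\item[(i)] There is $\lambda>0$ such that, for all $\zeta\in C_c^\infty(0,R)$,
\[
\int_0^R\Big[\zeta'^2+\Big(\frac{\cos2\theta}{r^2}-\frac{2\kappa\sin2\theta}{r}
+h\cos\theta+K\cos2\theta\Big)\zeta^2\Big]r\dd r\ge\lambda\int_0^R\zeta^2r\dd r .
\]
\item[(ii)] If $\tilde\theta$ solves \eqref{P} with the same $h,K,R$ and with coupling $\tilde\kappa>\kappa$, then $\tilde\theta>\theta$ in $(0,R)$.
\end{itemize}
\end{theorem}

Hypothesis \ref{H2} cannot be removed.

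\begin{theorem}\label{th:two}
Let $K>0$, $0<\kappa<2\sqrt K/\pi$ and $R=\infty$. There is $h_0>0$ such that \eqref{P} has at least two decreasing solutions whenever $-h_0<h<0$.
\end{theorem}

\begin{remark}
These results concern axisymmetric profiles with values in $(0,\pi)$. We make no claim about profiles that turn through a larger multiple of $\pi$, or about perturbations that break the symmetry. The proofs use only standard facts on ordinary differential equations and Sturm--Liouville operators.
\end{remark}

\section{Radial profiles: behavior at the endpoints and monotonicity}

Only \ref{H1} is needed in this section. Put $u=\pi-\theta$ and
\begin{gather*}
s=\sin u,\qquad c=\cos u,\qquad p=u',\qquad a=\frac sr,\qquad \ell=h-Kc,\\
V(u)=h(1+c)+\frac K2s^2,\qquad \mu=\sqrt{h+K}.
\end{gather*}
The equation in \eqref{P} becomes
\begin{equation}\label{eq:u}
p'=-\frac pr+\frac{ac}r+s(2\kappa a-\ell),
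\end{equation}
and we look for solutions with $0<u<\pi$, $u(0+)=0$ and $u(R-)=\pi$. We shall often use
\[
a'=\frac{cp-a}r,\qquad \ell'=Ksp,\qquad (V(u))'=-s\ell p .
\]

\begin{proposition}\label{prop:ends}
\begin{itemize}
\item[(i)] For each $\alpha\ge0$ there is a unique solution $u_\alpha$ of \eqref{eq:u} on $(0,\infty)$ with $u_\alpha/r\to\alpha$ as $r\to0$. The quotient $u_\alpha/r$ is smooth in $r,\alpha,\kappa,h,K$, up to $r=0$. Every positive solution with $u(0+)=0$ equals $u_\alpha$ for some $\alpha>0$.
\item[(ii)] If $u<\pi$ and $u\to\pi$ as $r\to\infty$, then $u'/(\pi-u)\to\mu$. In particular, $u'>0$ for large $r$, and $\log(\pi-u)\sim-\mu r$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The function $v=u/r$ solves $v''+3v'/r=g(r,v)$, where
\[
g=\frac{sc-u}{r^3}+\frac{2\kappa s^2}{r^2}-\frac{s\ell}r
\]
is analytic in $(r,v)$ and even in $r$. The standard theory of this radial initial value problem gives local existence, uniqueness and smooth dependence. Solutions are global because the nonlinear terms in \eqref{eq:u} are bounded away from $r=0$.

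Now let $u>0$ and $u(0+)=0$. In the variable $\tau=\log r$ we have $u_{\tau\tau}=(1+\epsilon(\tau))u$, with $\epsilon=O(u^2+r)$. Comparison gives $u=O(e^{\tau/2})$, so $\epsilon=O(e^\tau)$ as $\tau\to-\infty$. This linear equation therefore has a fundamental system asymptotic to $e^{\pm\tau}$. Hence $u\sim\alpha r$ with $\alpha>0$.

(ii) The function $v=\pi-u$ satisfies $v''+v'/r=(\mu^2+o(1))v$. Thus $rv'$ is eventually increasing, and $v\to0$ forces $v'<0$. The positive function $z=-v'/v$ solves $z'=z^2-z/r-\mu^2+o(1)$. Fix $\epsilon>0$. If $z\ge\mu+\epsilon$ at a sufficiently large radius, then $z$ blows up. If $z\le\mu-\epsilon$ there, then $z$ becomes negative. Hence $z\to\mu$.
\end{proof}

A \emph{branch} of a solution is a maximal open interval of radii on which $0<u<\pi$ and $u'>0$. A \emph{turning point} is an endpoint of a branch that lies in $(0,\infty)$ and at which $u'=0$. Since $0$ and $\pi$ are constant solutions, $0<u<\pi$ at a turning point. For the same reason, $u'>0$ at a finite radius where a branch reaches $\pi$.

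For $\alpha>0$ let $(0,R_\alpha)$ be the first branch of $u_\alpha$, and set
\[
\cT=\{\alpha: R_\alpha<\infty,\ u_\alpha'(R_\alpha)=0\},\qquad
\cC=\{\alpha: R_\alpha<\infty,\ u_\alpha(R_\alpha)=\pi\}.
\]

\begin{proposition}\label{prop:branch}
\begin{itemize}
\item[(i)] If $R_\alpha=\infty$, then $u_\alpha\to\pi$ at infinity.
\item[(ii)] If $p\le a$ at some point of $(0,R_\alpha)$, then $p<a$ on the rest of this interval, and $\alpha\in\cT$.
\item[(iii)] The conditions $\alpha\in\cT$ and $\alpha\in\cC$ are open in $(\alpha,h)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write \eqref{eq:u} as
\begin{equation}\label{eq:div}
(rp)'=s\Big(\frac cr+2\kappa s-r\ell\Big).
\end{equation}
Suppose that $u\uparrow L<\pi$. Since $u$ is bounded, \eqref{eq:div} forces $h=K\cos L$. Then $K(1+\cos L)=\mu^2$, so $K>0$ and $\ell<0$ along the branch. Thus $(rp)'>0$ for large $r$, which makes $u$ unbounded, a contradiction.

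(ii) Put $E=r^2(p^2-a^2)$ and $\phi=2\kappa a-\ell$. Then
\begin{equation}\label{eq:E}
E'=2r^2sp\,\phi,\qquad E(0)=0 .
\end{equation}
At a zero of $\phi$ we have $2\kappa/r=\ell/s$, and hence
\[
\phi'=\frac{2\kappa(cp-a)}r-Ksp=\frac{2\kappa(p-a)}r-\mu^2\,\frac{(1-c)p}s .
\]
So each critical point of $E$ with $E\le0$ is a strict local maximum. If $E(r_0)\le0\le E'(r_0)$, then $E$ would have a negative minimum in $(0,r_0)$, which is impossible. Thus $E'<0$ wherever $E\le0$. This proves (ii), because $E(R_\alpha-)\ge0$ for $\alpha\notin\cT$, by (i) and Proposition~\ref{prop:ends}.

(iii) For $\cC$ the assertion follows from transversality. For $\cT$ it suffices to show that $u''(R_\alpha)\ne0$. Since $E(R_\alpha)<0$, the proof of (ii) gives $\phi(R_\alpha)\le0$. At $R_\alpha$ we have $u''=s(c/r^2+\phi)$. If this vanishes, then $c\ge0$ and
\[
u'''=-\frac{2sc}{r^3}-\frac{2\kappa s^2}{r^2}<0 .
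\]
Then $u'<0$ just before $R_\alpha$, a contradiction.
\end{proof}

We record two more formulas. By \eqref{eq:E}, along $u_\alpha$,
\begin{equation}\label{eq:exp}
r=\frac u\alpha+O(u^2),\qquad \frac Er=\Big(\kappa+\frac{K-h}{2\alpha}\Big)u^3+O(u^4)\qquad\text{as }u\to0 .
\end{equation}
These expansions may be differentiated in $\alpha$ at fixed $u$. Also, $e=p^2-a^2-2V$ satisfies
\begin{equation}\label{eq:e}
e'=\frac{4\kappa s^2p-2p^2+2a^2}r,\qquad (re)'=4\kappa s^2p-p^2-2V+a^2 .
\end{equation}

\section{Two auxiliary functions: \texorpdfstring{$e_+$ and $e_-$}{e+ and e-}}

From now on, except in the proof of Theorem~\ref{th:two}, both \ref{H1} and \ref{H2} hold. In particular, $V>0$ on $(0,\pi)$. Define
\[
P_\pm=p\pm a,\qquad e_\pm=P_\pm^2-2V .
\]
The combinations $P_\pm$ are those of Belavin and Polyakov \cite{BP}, and the bound on $e_-$ below is in the spirit of Modica's estimate \cite{Modica}. From \eqref{eq:u},
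\begin{equation}\label{eq:Ppm}
P_\pm'=-\frac{1\mp c}rP_\pm+s(2\kappa a-\ell),
\end{equation}
and therefore
\begin{equation}\label{eq:epm}
e_\pm'=\frac{2s^2}rB_\pm,\qquad B_\pm:=-\frac{P_\pm^2}{1\pm c}+2\kappa P_\pm\mp\ell .
\end{equation}
Along $u_\alpha$ we have $e_+(0)=4\alpha^2-4h$ and $e_-(0)=-4h\le0$.

\begin{lemma}\label{lem:shape}
Suppose that $0<u_\alpha<\pi$ and $P_->0$ on $(0,r_0)$. On this interval, $e_+$ is first strictly increasing and then strictly decreasing, while $e_-$ is first strictly decreasing and then strictly increasing. In each case one of the two parts may be empty.
\end{lemma}

\begin{proof}
Fix a sign and let $\chi=P_\pm/(1\pm c)$. Then
\[
B_\pm=(1\pm c)\chi(2\kappa-\chi)\mp\ell,\qquad
(1\pm c)\chi'=s\big[a(2\kappa-\chi)-\ell\pm\chi p\big].
\]
At a zero of $B_\pm$ we have $\ell=(a\pm p)(2\kappa-\chi)$, so that $(1\pm c)\chi'=\pm2sp(\chi-\kappa)$. At such a point, therefore,
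\begin{equation}\label{eq:B}
\begin{aligned}
B_\pm'&=\mp sp\big[\chi(2\kappa-\chi)+K+4(\chi-\kappa)^2\big]\\
&=\mp sp\Big[\frac{K\pm h}{1\pm c}+4(\chi-\kappa)^2\Big].
\end{aligned}
\end{equation}
Since $K+h>0$, we get $B_+'<0$ at each zero of $B_+$. This proves the assertion on $e_+$.

For $e_-$ there are two cases.

\textbf{Case $K>h$.} By \eqref{eq:B}, $B_-'>0$ at each zero of $B_-$, as required.

\textbf{Case $K\le h$.} Now $h>0$ and $|K|\le h$, so $\ell>0$. By \eqref{eq:Ppm}, the function $Z=P_--\kappa(1-c)$ satisfies
\[
Z'=-\frac{1+c}rZ-\kappa sP_--s\ell,\qquad Z(0)=0 .
\]
Thus $Z'<0$ wherever $Z\ge0$, which forces $Z<0$. So $0<\chi<\kappa$ for the lower sign, and $B_->0$ on all of $(0,r_0)$.
\end{proof}

We can now construct the free function mentioned in Remark~\ref{rem:ST}. On a branch, every quantity may be regarded as a function of the level $u$.

\begin{proposition}\label{prop:w}
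Let $\alpha\notin\cT$, and put $e_R=u_\alpha'(R_\alpha-)^2$. There is a continuous, piecewise smooth, nondecreasing function $b:[0,\pi]\to\R$, equal to $e_R$ near $\pi$, such that $w=\sqrt{2V+b}$ is well defined and
\begin{equation}\label{eq:triangle}
0<p-a<w<p+a\qquad\text{for }0<u<\pi
\end{equation}
along the first branch of $u_\alpha$. If $h=0$ and $R_\alpha=\infty$, then $b\equiv0$. In all other cases $w(0)>0$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:branch}(ii) gives $P_->0$, so Lemma~\ref{lem:shape} applies to the whole branch. Both $e_+$ and $e_-$ tend to $e_R\ge0$ as $u\to\pi$. Since $e_-(0)\le0\le e_R$, we obtain
\[
e_-<e_R\qquad\text{on }(0,\pi).
\]

Next, $B_+<0$ near the level $\pi$. Indeed, $B_+\to-\infty$ if $R_\alpha<\infty$, and $B_+\le2\kappa P_+-\ell\to-\mu^2$ otherwise. Hence there is $u_1\in[0,\pi)$ such that $e_+$ increases on $[0,u_1]$ and $e_+>e_R$ on $[u_1,\pi)$.

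The difference $e_+-e_-=4pa$ is continuous and positive on $[0,u_1]$. Choose $\epsilon>0$ smaller than its minimum there and smaller than $e_+(u_1)-e_R$. Set
\[
b=\min\{e_+-\epsilon,\ e_R\}\quad\text{on }[0,u_1],\qquad b=e_R\quad\text{on }[u_1,\pi].
\]
Then $b$ is nondecreasing and $e_-<b<e_+$ on $(0,\pi)$, which is \eqref{eq:triangle}.

Finally, $w(0)^2=\min\{4\alpha^2-\epsilon,\,4h+e_R\}$. This is positive unless $h=e_R=0$, that is, unless $h=0$ and $R_\alpha=\infty$. In that case $b(0)=b(\pi)=0$.
\end{proof}

\begin{lemma}\label{lem:large}
All large $\alpha$ belong to $\cC$, and $R_\alpha\to0$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
The function $\rho\mapsto u_\alpha(\rho/\alpha)$ has slope $1$ at the origin and solves \eqref{eq:u} with parameters $\kappa/\alpha$, $h/\alpha^2$, $K/\alpha^2$. It therefore converges in $C^1_{\rm loc}[0,\infty)$ to $2\arctan(\rho/2)$. At a fixed level $u\in(0,\pi)$ we get $\alpha r\to2\tan(u/2)$ and $rp\to s$. By \eqref{eq:E},
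\[
\alpha E\to8\kappa\int_0^u\tan\frac\tau2\,\sin^2\tau\dd\tau=4\kappa(1-c)^2,
\qquad\text{so}\qquad P_-=\frac{E}{r(rp+s)}\to\kappa(1-c).
\]

Fix a small $\delta>0$. For large $\alpha$, the first branch reaches the level $\pi-\delta$ at a radius $r_0=O(1/\alpha)$, where $P_->0$ and $e_->\kappa^2$. By Proposition~\ref{prop:branch}(ii), $P_->0$ on $(0,r_0]$. Since $e_-(r_0)>e_-(0)$, Lemma~\ref{lem:shape} shows that $e_-$ increases after $r_0$ as long as $P_->0$ and $u<\pi$. But then $P_-^2\ge e_->\kappa^2$, so $P_-$ cannot vanish. Hence $p>\kappa$ until $u$ reaches $\pi$, and $R_\alpha\le r_0+\delta/\kappa$.
\end{proof}

\section{The inverted problem and a comparison principle}\label{sec:inv}

Throughout this section fix $\alpha_*\notin\cT$. Write $u_*=u_{\alpha_*}$ and $R_*=R_{\alpha_*}\le\infty$, and let $b,w$ be the functions that Proposition~\ref{prop:w} associates with $u_*$.

On any branch of any solution of \eqref{eq:u}, let $r=r(u)$ be the inverse function. With this same $w$, define the Pohozaev function
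\begin{equation}\label{eq:G}
G=r(p^2-a^2-w^2)=re-rb=\frac Er-rw^2 .
\end{equation}
Then $rp=\Pi(u,r,G)$, where
\[
\Pi(u,r,G):=\sqrt{w^2r^2+Gr+s^2}.
\]
We have $2\Pi_G=1/p$ and $2\Pi_r=(p^2+w^2-a^2)/p$. By \eqref{eq:e}, the equation thus takes the form
\begin{equation}\label{eq:ham}
\frac{\dd r}{\dd u}=2\Pi_G,\qquad \frac{\dd G}{\dd u}=4\kappa s^2-2\Pi_r-\frac{\dd b}{\dd u}\,r .
\end{equation}
The chiral term $4\kappa s^2$ depends only on the level, so it cancels when two solutions are compared. Moreover,
\begin{equation}\label{eq:hess}
\Pi_{rr}=\frac{4s^2w^2-G^2}{4\Pi^3},\qquad
\Pi_{rG}=\frac{rG+2s^2}{4\Pi^3},\qquad
\Pi_{GG}=-\frac{r^2}{4\Pi^3}.
\end{equation}

Let $r_*,G_*$ belong to the first branch of $u_*$. The inequalities \eqref{eq:triangle} give $(w-a)^2<p^2<(w+a)^2$ on that branch, that is,
\begin{equation}\label{eq:key}
|G_*|<2sw\qquad\text{on }(0,\pi).
\end{equation}
Consequently, \emph{$\Pi(u,\cdot,G_*(u))$ is positive and strictly convex on the whole half-line $r>0$}. This is why no estimate is needed on the second solution.

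For an arbitrary branch put
\[
t(u)=r(u)-r_*(u),\qquad T(u)=G_*(u)-G(u).
\]
Join $(r_*,G_*)$ to $(r,G_*)$, and then $(r,G_*)$ to $(r,G)$, by segments. On the first segment $\Pi>0$ by \eqref{eq:key}. On the second, $\Pi>0$ because $\Pi^2$ is affine in $G$. Subtracting the two copies of \eqref{eq:ham} gives
\begin{equation}\label{eq:sys}
\frac{\dd t}{\dd u}=A_1t+A_2T,\qquad \frac{\dd T}{\dd u}=A_3t-A_4T .
\end{equation}
Here $A_1$ and $A_3-\mathrm db/\mathrm du$ are the means of $2\Pi_{rG}$ and $2\Pi_{rr}$ over the first segment. Likewise, $A_2$ and $A_4$ are the means of $-2\Pi_{GG}$ and $2\Pi_{rG}$ over the second. The coefficients are piecewise continuous. By \eqref{eq:hess}, \eqref{eq:key} and the monotonicity of $b$,
\begin{equation}\label{eq:coop}
A_2>0,\qquad A_3>0 .
\end{equation}

\begin{lemma}\label{lem:start}
On the first branch of $u_\alpha$, near the level $0$, both $t$ and $T$ are positive if $\alpha<\alpha_*$. Both are negative if $\alpha>\alpha_*$.
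\end{lemma}

\begin{proof}
For $t$ use \eqref{eq:exp}. For $T$, formulas \eqref{eq:exp} and \eqref{eq:G} give
\begin{equation}\label{eq:G0}
G=\begin{cases}
-\dfrac{w(0)^2}\alpha\,u+o(u),&\text{if }w(0)>0,\\[8pt]
\Big(\kappa-\dfrac K{2\alpha}\Big)u^3+o(u^3),&\text{if }h=0\text{ and }w=\sqrt K\,s .
\end{cases}
\end{equation}
By Proposition~\ref{prop:w} there is no other case. Both leading coefficients are strictly increasing in $\alpha$.
\end{proof}

\begin{lemma}\label{lem:comp}
Consider a branch of a solution different from $u_*$.
\begin{itemize}
\item[(i)] If $t,T\ge0$ at some level, then $t,T>0$ at all higher levels of the branch. The same holds with the inequalities reversed.
\item[(ii)] At a turning point, whether it is the left or the right endpoint, $T>0$.
\item[(iii)] If the branch ends with $u\to\pi$ as $r\to R_*$, then $tT<0$ on the whole branch.
\item[(iv)] If $t,T\le0$ at some level, then the branch reaches $\pi$ at a radius smaller than $R_*$.
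\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions $t$ and $T$ never vanish together, since the two solutions would then have the same Cauchy data. Now use \eqref{eq:sys} and \eqref{eq:coop}.

(ii) At a turning point, $0=\Pi(u,r,G)^2=\Pi(u,r,G_*)^2-rT$, and $\Pi(u,r,G_*)>0$.

(iii) Suppose that $tT\ge0$ at some level. By (i), $tT>0$ near $\pi$, and hence
\begin{equation}\label{eq:grow}
\frac{\dd|t|}{\dd u}\ge A_1|t|,\qquad \frac{\dd|T|}{\dd u}\ge-A_4|T| .
\end{equation}

\textbf{Case $R_*<\infty$.} At the level $\pi$ we have $G_*=0$, $w>0$ and $p>0$. So $\Pi$ stays positive on both segments up to that level, and $A_1$ is bounded. Then \eqref{eq:grow} contradicts $t(\pi)=0$.

\textbf{Case $R_*=\infty$.} Put $v=\pi-u$. Near $\pi$ we have $w^2=2V\sim\mu^2v^2$. By Proposition~\ref{prop:ends}(ii), both $r$ and $r_*$ are asymptotic to $\mu^{-1}\log(1/v)$, and both $G$ and $G_*$ are $o(rv^2)$. Thus $\Pi\sim\mu rv$ uniformly on the second segment, and \eqref{eq:hess} gives $A_4=o(1/v)$. By \eqref{eq:grow}, $|T|/v$ is nondecreasing near $\pi$. This contradicts $T=o(rv^2)=o(v)$.

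(iv) By (i), $t,T<0$ at all higher levels. By (ii), the branch does not end at a turning point. Since $r<r_*$, it reaches $\pi$ at a radius not exceeding $R_*$. Equality is excluded by (iii).
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We first show that an increasing solution excludes every other solution on the same interval. We then determine the intervals that carry an increasing solution.

\medskip
\textbf{Step 1.} \emph{Let $\alpha_*\notin\cT$. Then every $\alpha>\alpha_*$ lies in $\cC$ and satisfies $R_\alpha<R_*$. Moreover, $\pi-u_*$ is the only solution of \eqref{P} with $R=R_*$.}

The first assertion follows from Lemmas~\ref{lem:start} and~\ref{lem:comp}(iv).

Let $\pi-u$ be another solution of \eqref{P} with $R=R_*$. By Proposition~\ref{prop:ends}(i), $u=u_\alpha$ for some $\alpha>0$, and the first assertion gives $\alpha<\alpha_*$. So $u<u_*$ near the origin. At a first radius in $(0,R_*)$ where $u=u_*$, we would have $u'>u_*'>0$, hence $t=0$ and $T<0$. By Lemma~\ref{lem:comp}(iv), $u$ would then reach $\pi$ before $R_*$. Therefore $u<u_*$ on $(0,R_*)$.

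Since $u'>0$ near $R_*$, the solution $u$ has a branch $(r_0,R_*)$. On it $t>0$, and so $T<0$ by Lemma~\ref{lem:comp}(iii). If $r_0>0$, then $r_0$ is a turning point, contrary to Lemma~\ref{lem:comp}(ii). If $r_0=0$, Lemma~\ref{lem:start} gives $T>0$ near the level $0$, again a contradiction.

\medskip
\textbf{Step 2.} \emph{Problem \eqref{P} has exactly one solution for each finite $R$. For $R=\infty$ it has exactly one if $\cT\neq\emptyset$, and none if $\cT=\emptyset$.}

By Step 1, Lemma~\ref{lem:large} and the openness of $\cT$ and $\cC$, there is $\alpha_\infty\in[0,\infty)$ such that
\[
\cT=(0,\alpha_\infty),\qquad \cC=(\alpha_\infty,\infty).
\]
If $\alpha_\infty>0$, then $R_{\alpha_\infty}=\infty$. Proposition~\ref{prop:branch}(i) and Step 1 then give exactly one solution with $R=\infty$. If $\alpha_\infty=0$, every $u_\alpha$ with $\alpha>0$ reaches $\pi$ at a finite radius, so there is none.

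By transversality, $R_\alpha$ is continuous on $\cC$. It tends to $0$ as $\alpha\to\infty$. It tends to $\infty$ as $\alpha\downarrow\alpha_\infty$, because $u_\alpha\to u_{\alpha_\infty}<\pi$ locally uniformly. So every finite $R$ equals $R_\alpha$ for some $\alpha\in\cC$, and Step 1 applies. In all cases $\theta'<-\sin\theta/r$, by Proposition~\ref{prop:branch}(ii).

\medskip
\textbf{Step 3.} \emph{$\cT=\emptyset$ if and only if $h=0$ and $\kappa\ge2\sqrt K/\pi$.}

For $\alpha\notin\cT$, integrating the second identity in \eqref{eq:e} yields
\begin{equation}\label{eq:poh}
\int_0^{R_\alpha}(p^2+2V-a^2)\dd r\le2\pi\kappa,\qquad\text{with equality if }R_\alpha=\infty .
\end{equation}

Suppose that $\cT=\emptyset$, and let $\alpha\to0$. Then $R_\alpha\to\infty$ and $u_\alpha/r\to0$ locally uniformly. Since also $a\le1/r$, we get $\int a^2\dd r\to0$. If $h>0$, then $V(0)>0$ and $\int V\dd r\to\infty$, contrary to \eqref{eq:poh}. Hence $h=0$. Now $p^2+2V\ge2\sqrt K\,sp$, so \eqref{eq:poh} gives $4\sqrt K\le2\pi\kappa$.

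Conversely, suppose that $h=0$ and $\cT\ne\emptyset$. For $\alpha=\alpha_\infty$, Proposition~\ref{prop:w} gives $|p-\sqrt K\,s|<a$. Therefore
\[
2\pi\kappa=4\sqrt K+\int_0^\infty\big[(p-\sqrt K\,s)^2-a^2\big]\dd r<4\sqrt K .
\]
This completes the proof.\hfill$\Box$

\section{Proofs of Theorems \ref{th:stab} and \ref{th:two}}

\subsection{Proof of Theorem \ref{th:stab}}
We use the notation of Section~\ref{sec:inv}, with $u_*=\pi-\theta$.

(i) The function $\zeta_0=\partial_\alpha u_\alpha|_{\alpha=\alpha_*}$ solves the linearized equation, and $\zeta_0\sim r$ at the origin. Differentiate in $\alpha$ at a fixed level, keeping $w$ fixed, and set
\[
\xi=-\partial_\alpha r=\frac{\zeta_0}p,\qquad
\eta=\partial_\alpha G=2r(p\zeta_0'-p'\zeta_0)-(p^2+a^2-w^2)\frac{\zeta_0}p .
\]
The pair $(\xi,\eta)$ solves \eqref{eq:sys}, with coefficients evaluated at $(r_*,G_*)$. By \eqref{eq:exp} and \eqref{eq:G}, both components are positive near the level $0$. By \eqref{eq:coop} they stay positive. Thus $\zeta_0>0$, and the quadratic form in (i) is nonnegative by Jacobi's criterion.

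The associated Friedrichs operator has discrete spectrum if $R<\infty$, and essential spectrum $[\mu^2,\infty)$ if $R=\infty$. It remains to exclude the eigenvalue $0$. An eigenfunction would be a multiple of $\zeta_0$, because the other solutions behave like $1/r$ at the origin.

If $R<\infty$, the argument of Lemma~\ref{lem:comp}(iii) gives $\xi(\pi)>0$, so $\zeta_0(R)\neq0$. If $R=\infty$, the same argument shows that $\eta/(\pi-u)$ is nondecreasing near $\pi$. On the other hand,
\[
0<\frac{\eta}{\pi-u}\le Cr\big(|\zeta_0|+|\zeta_0'|\big)\qquad\text{for large }r .
\]
For an eigenfunction the right side would decay exponentially. So $0$ is not an eigenvalue in either case.

(ii) Form $t$ and $T$ for the increasing solution $\pi-\tilde\theta$, and let $\tilde\alpha$ be its slope at the origin. System \eqref{eq:sys} holds, with the additional term $-4(\tilde\kappa-\kappa)s^2$ in the second equation. If $t,T\le0$ at some level, then both are negative afterwards and \eqref{eq:grow} holds. This is impossible, as in Lemma~\ref{lem:comp}(iii). Hence $T>0$ wherever $t\le0$. In particular, $\mathrm dt/\mathrm du>0$ at each zero of $t$.

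Suppose that $t(u_0)\le0$ for some $u_0\in(0,\pi)$. Then $t<0<T$ on $(0,u_0)$, and so $\tilde\alpha\ge\alpha_*$. If $\tilde\alpha>\alpha_*$, then \eqref{eq:G0} gives $T<0$ near the level $0$. If $\tilde\alpha=\alpha_*$, then \eqref{eq:exp} and \eqref{eq:G} give
\[
T=-(\tilde\kappa-\kappa)u^3+tw^2+O(u^4)<0
\]
near the level $0$. Both alternatives are contradictory. Thus $t>0$ on $(0,\pi)$, that is, $\tilde\theta>\theta$.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:two}}
For $h=0$, the proof of Theorem~\ref{th:main} provides $\alpha_1<\alpha_2$ with $\alpha_1\in\cT$ and $\alpha_2\in\cC$. By Proposition~\ref{prop:branch}(iii), there is $h_0\in(0,K/2)$ such that this persists for $-h_0<h<0$. Fix such an $h$.

We claim that small $\alpha$ do not belong to $\cT$. Suppose that $\alpha\in\cT$. By \eqref{eq:div}, $(rp)'>0$ while $u\le\pi/2$, so $u(R_\alpha)>\pi/2$. At such levels $V\ge0$, because $|h|<K/2$. Hence
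\begin{equation}\label{eq:neg}
e(R_\alpha)=-a^2-2V<0 .
\end{equation}

Fix $r_0\ge1$. If $\alpha$ is small enough, then $R_\alpha>r_0$ and $3|h|\le e(r_0)\le5|h|$. By \eqref{eq:e}, $e\le5|h|+2\pi\kappa+1$ on $[r_0,R_\alpha]$. So $p\le C$ there, with $C$ independent of $r_0$ and $\alpha$. Using \eqref{eq:e} once more,
\[
e(R_\alpha)\ge3|h|-\frac2{r_0}\int_{r_0}^{R_\alpha}p^2\dd r\ge3|h|-\frac{2\pi C}{r_0}.
\]
For large $r_0$ this contradicts \eqref{eq:neg}, and the claim follows.

The sets $\cT$ and $\cC$ are open and disjoint. By connectedness, each of the intervals $(0,\alpha_1)$ and $(\alpha_1,\alpha_2)$ therefore contains a value of $\alpha$ with $R_\alpha=\infty$. By Proposition~\ref{prop:branch}(i), these give two decreasing solutions of \eqref{P}.\hfill$\Box$

\end{document}
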